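\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Li-Yau inequalities and volume doubling]{Li-Yau inequalities and volume doubling for weighted graphs without curvature or Poincar\'e conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted graphs whose heat kernel satisfies the on-diagonal bound $p(t,x,x)\le C/V(x,\sqrt t)$. We prove that volume doubling is then equivalent to the Li-Yau type inequality
\begin{equation*}
\partial_t\log p(t,x,y)\ge \frac{c\,d(x,y)^2}{t\,(t+d(x,y))}-\frac Nt .
\end{equation*}
No curvature condition or Poincar\'e inequality is assumed, and the usual Harnack inequalities may fail. The corresponding estimate holds on complete manifolds, for instance on minimal submanifolds with Euclidean volume growth. The main step compares the heat kernels at times $t$ and $2t$ by a surgery on paths. We also characterize the graphs that satisfy the full Li-Yau gradient estimate. A Cayley graph does so if and only if the group is virtually nilpotent.
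\end{abstract}

\maketitle

\section{Introduction}

Differential Harnack inequalities are among the most useful consequences of a curvature bound. In 1986, Li-Yau \cite{LY} proved that positive solutions of the heat equation on a complete $n$-dimensional manifold with nonnegative Ricci curvature satisfy
\begin{equation}\label{classical}
\partial_t\log u\ge|\nabla\log u|^2-\frac n{2t}.
\end{equation}
Thus $u$ cannot decay faster than a power of $t$, and it must grow wherever it is steep. For the Euclidean heat kernel, \eqref{classical} is the identity
\begin{equation}\label{euclid}
\partial_t\log p(t,x,y)=\frac{d(x,y)^2}{4t^2}-\frac n{2t}.
\end{equation}

On graphs, analogues of \eqref{classical} were first derived from nonlinear curvature conditions. In 2015, Bauer et al.\ \cite{Bauer} used the condition $CDE$. In 2018, M\"unch \cite{Munch} introduced the condition $CD\psi$ and a gradient form $\Gamma^\psi$ for each concave function $\psi$. For nonnegative curvature, these estimates have the form
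\begin{equation}\label{LYpsi}
\Gamma^\psi(u)\le\alpha\frac{\partial_tu}{u}+\frac\beta t .
\end{equation}

One of their main uses is to prove the volume doubling property
\begin{equation}\label{VD}\tag{VD}
V(x,2r)\le CV(x,r)\qquad\text{for all }x\text{ and }r>0.
\end{equation}
In 2019, Horn et al.\ \cite{Horn} did this under $CDE'(n,0)$. In 2026, Zhang \cite{Zhang} obtained a family of gradient estimates under $CD\psi(n,-K)$, together with the bound $V(x,2r)\le Ce^{c\sqrt Kr}V(x,r)$. Under the classical Bakry-\'Emery condition, doubling was proved by M\"unch \cite{Munch2} and Russ-Pajot \cite{RP} in finite dimension, and by Guo-Huang-Huang \cite{GHH} and Ding-Liu-Zhou \cite{DLZ} without a dimension parameter. Ding-Liu-Zhou also established a Li-Yau estimate for nonnegative curvature. They first prove a Poincar\'e inequality, and then extract a lower bound for $\partial_t\log u$ from the parabolic Harnack inequality.

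Heat kernel bounds, by contrast, are well understood without curvature, on two levels. By Grigor'yan \cite{G94} and Coulhon-Grigor'yan \cite{CG}, a relative Faber-Krahn inequality is equivalent to \eqref{VD} together with
\begin{equation}\label{DUE}\tag{DUE}
p(t,x,x)\le\frac C{V(x,\sqrt t)}\qquad\text{for all }x\text{ and }t>0,
\end{equation}
and it yields a Gaussian upper bound. By Grigor'yan \cite{G91}, Saloff-Coste \cite{SC} and Delmotte \cite{Delmotte}, the parabolic Harnack inequality is equivalent to \eqref{VD} together with the Poincar\'e inequality. The second level is strictly stronger, and the known curvature-free gradient estimates belong to it. Coulhon et al.\ \cite{CJKS} characterized Gaussian bounds for $\nabla p$. The recent preprint \cite{Dir} obtains Li-Yau inequalities on Dirichlet spaces by way of the Poincar\'e inequality and the Cheng-Yau estimate, and applies them to Lie groups of polynomial growth.

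In this paper, we show that an inequality of the form \eqref{euclid} already holds on the first level, where there is in general no Gaussian lower bound and no Harnack inequality. Our standing assumptions on graphs are listed in Section 2.

\begin{theorem}\label{main}
Let $G$ be a weighted graph satisfying \eqref{DUE}. Then $G$ satisfies \eqref{VD} if and only if there exist $c,N>0$ such that for all $x,y\in V$ and $t>0$,
\begin{equation}\label{mainineq}
\partial_t\log p(t,x,y)\ge \frac{c\,d(x,y)^2}{t\,(t+d(x,y))}-\frac Nt .
\end{equation}
In that case $\partial_tP_tf\ge-\frac NtP_tf$ for every $0\le f\in\ell^\infty(V)$.
\end{theorem}

Both implications are quantitative. To our knowledge, the estimate is also new on manifolds.

\begin{theorem}\label{manifold}
Let $M$ be a complete connected Riemannian manifold satisfying \eqref{VD} and \eqref{DUE}. Then there exist $c,N>0$, depending only on the constants in these conditions, such that
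\begin{equation}\label{mfdineq}
\partial_t\log p(t,x,y)\ge \frac{c\,d(x,y)^2}{t^2}-\frac Nt .
\end{equation}
Equivalently, $t^Ne^{c\,d(x,y)^2/t}p(t,x,y)$ is nondecreasing in $t$.
\end{theorem}

For example, let $M^n$, $n\ge2$, be a complete minimal submanifold of a Euclidean space whose volume in every ambient ball of radius $r$ is at most $\Theta r^n$. The Michael-Simon inequality \cite{MS} gives $p(t,x,x)\le C_nt^{-n/2}$ and $V(x,r)\ge c_nr^n$. Hence \eqref{mfdineq} holds with constants depending only on $n$ and $\Theta$. For smooth complex affine varieties, they depend only on the dimension and the degree.

Our next result identifies what must be added to obtain the full estimate \eqref{LYpsi}. It is a discrete counterpart of results in \cite{CJKS,Dir}. Admissible functions, defined in Section 2, include $\log s$ and $\sqrt s$.

\begin{theorem}\label{full}
Let $G$ be a weighted graph and let $\psi$ be admissible. The following are equivalent.
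\begin{enumerate}
\item There exist $\alpha,\beta>0$ such that \eqref{LYpsi} holds for $u=P_tf$ whenever $0\le f\in\ell^\infty(V)$ and $f\not\equiv0$.
\item $G$ satisfies \eqref{VD}, \eqref{DUE} and, for all $f\in\ell^\infty(V)$ and $t>0$,
\begin{equation}\label{Lip}
\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{groups}
A Cayley graph of an infinite finitely generated group has property \textup{(1)} of Theorem \ref{full} if and only if the group is virtually nilpotent.
\end{corollary}

This includes the standard Cayley graph of the Heisenberg group, which has no cycles of length three or four and hence has negative Bakry-\'Emery curvature. We treat only scale invariant estimates, corresponding to $K=0$, and our constants are not sharp.

The paper is arranged as follows. Section 2 fixes notation and recalls the Gaussian upper bound. Section 3 contains the main new step, the inequality $P_t\le HP_{2t}$ under \eqref{VD} and \eqref{DUE}. Section 4 converts it into differential inequalities. The principle that a Harnack inequality can be differentiated appears in \cite{DLZ}, see also \cite{Dir}. We prove it in the form needed here, where only a comparison in time is available. Section 5 derives volume doubling from the differential inequalities, completes the proofs and gives two examples.

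\section{Preliminaries}

A weighted graph $G=(V,E,\mu,w)$ is an infinite, connected, locally finite graph with a vertex measure $\mu>0$ and symmetric edge weights $w>0$. We put $\omega(x,y)=w_{xy}/\mu(x)$ and always assume
\begin{equation*}
D_\mu:=\sup_x\sum_{y\sim x}\omega(x,y)<\infty,\qquad \omega_{\min}:=\inf_{x\sim y}\omega(x,y)>0 .
\end{equation*}
These conditions follow from those of \cite{Zhang}, and they allow $\mu$ to be unbounded. We choose the unit of time so that $D_\mu\le\frac12$. This does not affect our statements, because \eqref{DUE} is insensitive to the choice once \eqref{VD} or \eqref{mainineq} holds.

We write $d$ for the graph distance, $B(x,r)$ for the closed ball and $V(x,r)$ for its measure. The same notation is used on a manifold, with $\mu$ the Riemannian volume. The letters $c,C$ denote positive constants that depend only on the constants in the hypotheses and may change from line to line. Under \eqref{VD} there is $\nu>0$ such that $V(x,R)\le C(R/r)^\nu V(x,r)$ for $R\ge r>0$.

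\subsection{Gradient forms}
Let $\Delta f(x)=\sum_{y\sim x}\omega(x,y)(f(y)-f(x))$ and
\begin{equation*}
|\nabla f|(x)=\max_{y\sim x}|f(x)-f(y)|,\qquad |\nabla^-f|(x)=\max_{y\sim x}\,(f(x)-f(y))_+ .
\end{equation*}
Both expressions are sublinear in $f$, and they have the same supremum $\|\nabla f\|_\infty$. For a concave $\psi\in C^1(0,\infty)$ and $f>0$, following \cite{Munch}, set
\begin{equation*}
\overline\psi(s)=\psi'(1)(s-1)-\psi(s)+\psi(1),\qquad
\Gamma^\psi(f)(x)=\sum_{y\sim x}\omega(x,y)\,\overline\psi\Big(\frac{f(y)}{f(x)}\Big).
\end{equation*}
We call $\psi$ \emph{admissible} if $\overline\psi(s)\le C(s-1-\log s)$ for $s>0$ and $(\log s)^2\le C\,\overline\psi(s)$ for $s>1$. The second condition is the finiteness of M\"unch's Harnack constant $H_\psi$.

\subsection{Heat kernel and heat semigroup}
Let $p(t,x,y)$ be the kernel of $P_t=e^{t\Delta}$ with respect to $\mu$. An inequality between two operators always means the pointwise inequality between their kernels. On a graph, $e^{t/2}p(t,x,y)$ is a power series in $t$ with nonnegative coefficients, starting at order $d(x,y)$. Therefore
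\begin{equation}\label{poisson}
\partial_t\log p(t,x,y)\ge\frac{d(x,y)}t-\frac12 .
\end{equation}
The operator $Q=I+\Delta$ is a reversible Markov operator with holding probabilities at least $\frac12$, so its spectrum lies in $[0,1]$. Let $q_n$ be the kernel of $Q^n$ with respect to $\mu$. Then
\begin{equation}\label{series}
p(t,x,y)=\sum_{n\ge0}\pi_t(n)q_n(x,y),\qquad \pi_t(n)=e^{-t}\frac{t^n}{n!}.
\end{equation}

To treat both settings together, we put $\mathbb T=\{1,2,\dots\}$ and $k_t=q_t$ on a graph. On a manifold we put $\mathbb T=(0,\infty)$ and $k_t=p(t,\cdot,\cdot)$.

\begin{proposition}[\cite{CG,G97}]\label{gauss}
Under \eqref{VD} and \eqref{DUE}, for all $t\in\mathbb T$,
\begin{equation*}
k_t(x,y)\le\frac C{V(x,\sqrt t)}\exp\Big(-c\frac{d(x,y)^2}t\Big).
\end{equation*}
\end{proposition}

On graphs, the on-diagonal hypothesis of \cite{CG} is stated in discrete time. It holds because $q_n(x,x)\le p(n,x,x)$ by the spectral theorem. On manifolds, \eqref{VD} also implies $P_t1=1$, see \cite{Gbook}. Proposition \ref{gauss} and \eqref{VD} give
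\begin{equation}\label{tail}
\int_{d(x,y)\ge\rho}k_t(x,y)\,d\mu(y)\le Ce^{-c\rho^2/t},
\end{equation}
and also
\begin{equation}\label{off}
k_t(x,y)\le\frac{C(r/\rho)^\nu}{V(x,r)}e^{-c\rho^2/t}\qquad\text{if }0<\rho\le\min\{r,d(x,y)\}.
\end{equation}

\section{The main comparison inequality}

In this section the space is a graph or a complete manifold satisfying \eqref{VD} and \eqref{DUE}. The kernel $k_t$ may be very small at two given points of a ball of radius $\sqrt t$. We first show that it cannot be small for all pairs in a large family of such points.

\begin{lemma}\label{pair}
There exist an integer $\ell\ge2$ and $c_0>0$ with the following property. Let $t\in\mathbb T$, with $t\ge2$ on a graph, and let $z_1,\dots,z_\ell\in B(o,\sqrt t)$, repetitions being allowed. Then there are $i<j$ such that
\begin{equation*}
k_\tau(z_i,z_j)\ge\frac{c_0}{V(o,\sqrt t)}\qquad\text{for all }\tau\in\mathbb T\cap[t,2t].
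\end{equation*}
\end{lemma}

\begin{proof}
Write $V_0=V(o,\sqrt t)$. First fix $\tau\in\mathbb T\cap[t,2t]$ and any $m$ points $z_i$ of the ball. By \eqref{tail}, each $k_t(z_i,\cdot)$ has mass at least $\frac12$ in $B(o,C\sqrt t)$. By the spectral theorem, $\sum_{i,j}k_\tau(z_i,z_j)$ is nonincreasing in $\tau$. The Cauchy-Schwarz inequality and \eqref{VD} now give
\begin{equation*}
\sum_{i,j}k_\tau(z_i,z_j)\ge\sum_{i,j}k_{2t}(z_i,z_j)=\Big\|\sum_ik_t(z_i,\cdot)\Big\|_2^2\ge\frac{cm^2}{V_0}.
\end{equation*}
The terms with $i=j$ contribute at most $Cm/V_0$. Hence there are constants $m_0,c_0$ such that, for each fixed $\tau$, any $m_0$ points of the ball include a pair with $k_\tau(z_i,z_j)\ge2c_0/V_0$.

Next let $s=\lceil t/2\rceil$ on a graph and $s=t/2$ on a manifold. For $\lambda\in[0,1]$ and $\tau,\tau'\ge t$ we have $|\lambda^\tau-\lambda^{\tau'}|\le3t^{-1}|\tau-\tau'|\lambda^s$. By the spectral theorem, for $z,z'$ in the ball,
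\begin{equation*}
|k_\tau(z,z')-k_{\tau'}(z,z')|\le\frac{3|\tau-\tau'|}t\sqrt{k_s(z,z)k_s(z',z')}\le\frac{C|\tau-\tau'|}{tV_0}.
\end{equation*}
So there are times $\tau_1,\dots,\tau_L\in\mathbb T\cap[t,2t]$, with $L$ bounded by a constant, such that every pair violating the conclusion has $k_{\tau_a}(z_i,z_j)<2c_0/V_0$ for some $a$. Colour the pair with such an $a$. By the first paragraph, no $m_0$ indices have all their pairs of the same colour. By Ramsey's theorem, some pair is uncoloured once $\ell$ is large in terms of $m_0$ and $L$.
\end{proof}

\begin{theorem}\label{surgery}
There exist $H\ge1$ and $c_1>0$ such that for all $t\in\mathbb T$ and all $x,y$,
\begin{equation*}
k_t(x,y)\le He^{-c_1d(x,y)/\sqrt t}\,k_{2t}(x,y).
\end{equation*}
\end{theorem}

\begin{proof}
We show that almost every path of duration $t$ has a piece that can be prolonged by time $t$ at a controlled cost. Put $r=\sqrt t$, $\gamma=1/(2\ell)$ and $J=\gamma^{-4}$. On a graph we may assume $d(x,y)\le t$, since otherwise $k_t(x,y)=0$. We may also assume $t>2J$ there, since $k_{2t}\ge2^{-t}k_t$.

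Fix $x$, an integer $h\ge1$, and a measurable set $U$ of points $y$ such that $\max\{1,\lfloor d(x,y)/r\rfloor\}=h$. Let $X$ be the Markov process with kernels $k$, started at $x$. For $m\ge0$, the \emph{times of generation} $m$ are
\begin{equation*}
\frac{jt}{hJ^m},\qquad 0\le j\le hJ^m,
\end{equation*}
rounded down to integers on a graph. They divide $[0,t]$ into $hJ^m$ \emph{steps}. A step $[a,b]$ of generation $m$ is \emph{long} if $d(X_a,X_b)\ge\gamma^mr$.

Almost surely, some generation $m\ge1$ has no long step. On a manifold, \eqref{tail} bounds the probability of a long step in generation $m$ by $ChJ^m\exp(-ch\gamma^{-2m})$, which tends to zero. On a graph, let $m_*\ge1$ be minimal with $hJ^{m_*}\ge t$. Then $hJ^{m_*-1}\le t$, so $\gamma^{m_*}r\ge\gamma t^{1/4}>1$. The steps of generation $m_*$ have duration at most one, so none of them is long.

Now consider a path with $X_t\in U$, and let $m\ge1$ be its first generation without a long step. We claim that there are times $s<s'$ of generation $m$, lying in one step of generation $m-1$, such that
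\begin{equation}\label{good}
k_{s'-s}(X_s,X_{s'})\le\varepsilon_m\,k_{t+s'-s}(X_s,X_{s'}),\qquad
\varepsilon_m:=C\gamma^{-\nu m}e^{-ch\gamma^{-2m}} .
\end{equation}

\textbf{Case 1: $m=h=1$.} At the first $\ell$ times of generation one, the path lies in $B(x,\ell\gamma r)\subset B(x,r)$. Lemma \ref{pair} selects two of these times with $k_{t+s'-s}(X_s,X_{s'})\ge c_0/V(x,r)$. Since $s'-s\ge t/(2J)$, Proposition \ref{gauss} gives $k_{s'-s}(X_s,X_{s'})\le C/V(x,r)$. This proves \eqref{good}.

\textbf{Case 2: $m\ge2$ or $h\ge2$.} Generation $m-1$ has a long step $[a,b]$. For $m\ge2$ this follows from the choice of $m$, and for $m=1$ from $d(x,X_t)\ge hr$. Moreover,
\begin{equation}\label{duration}
b-a\le\frac{2t}{hJ^{m-1}},
\end{equation}
where on a graph we use $m\le m_*$ to absorb the rounding. Put $o=X_a$ and $\rho=\gamma^mr$. As $s$ runs through the times of generation $m$ in $[a,b]$, the distance $d(o,X_s)$ goes from $0$ to at least $2\ell\rho$, with increments less than $\rho$. Hence there are such times $s_0<\dots<s_{\ell-1}$ with
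\begin{equation*}
2i\rho\le d(o,X_{s_i})<(2i+1)\rho .
\end{equation*}
The points $X_{s_i}$ lie in $B(o,r)$ and are at mutual distance at least $\rho$. Lemma \ref{pair} selects two of the times with $k_{t+s'-s}(X_s,X_{s'})\ge c_0/V(o,r)$. On the other hand, \eqref{off}, \eqref{duration} and \eqref{VD} give
\begin{equation*}
k_{s'-s}(X_s,X_{s'})\le\frac{C\gamma^{-\nu m}}{V(o,r)}\exp\big(-ch\gamma^{2m}J^{m-1}\big).
\end{equation*}
Since $\gamma^2J=\gamma^{-2}$, the claim follows.

For fixed $m$ there are at most $hJ^{m+1}$ pairs $(s,s')$ of the kind considered, and they do not depend on the path. Fix one, and let $F$ be the event that \eqref{good} holds. By the Markov property and the semigroup law,
\begin{equation*}
\begin{aligned}
\mathbb P_x(F,\ X_t\in U)
&\le\varepsilon_m\iint\mathbb P_x(X_s\in dz)\,k_{t+s'-s}(z,z')\,\mathbb P_{z'}(X_{t-s'}\in U)\,d\mu(z')\\
&=\varepsilon_m\,\mathbb P_x(X_{2t}\in U).
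\end{aligned}
\end{equation*}
Summing over all pairs and all generations, we obtain
\begin{equation*}
\mathbb P_x(X_t\in U)\le\sum_{m\ge1}hJ^{m+1}\varepsilon_m\,\mathbb P_x(X_{2t}\in U)\le Ce^{-ch}\,\mathbb P_x(X_{2t}\in U).
\end{equation*}
Since $U$ is arbitrary and $h\ge d(x,y)/r-1$ on $U$, the theorem holds for almost every $y$. By continuity it holds for every $y$.
\end{proof}

\begin{corollary}\label{cont}
There exist $A\ge2$, $H\ge1$ and $c_1>0$ such that
\begin{equation}\label{weighted}
p(t,x,y)\le He^{-c_1d(x,y)/\sqrt t}\,p(At,x,y)
\end{equation}
for $t\ge1$ on a graph and for $t>0$ on a manifold. In both cases,
\begin{equation}\label{H}\tag{H}
P_t\le HP_{2t}\qquad\text{for all }t>0.
\end{equation}
\end{corollary}

\begin{proof}
On a manifold this is Theorem \ref{surgery}. On a graph we take $A=160$. For $n\le j\le2n$, Theorem \ref{surgery} gives $Q^n=Q^{2n-j}Q^{j-n}\le HQ^j$. Iterating and using $I\le2Q$, we find an integer $\kappa\ge1$ such that
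\begin{equation*}
q_n\le C\Big(\frac{j+1}{n+1}\Big)^\kappa q_j\qquad\text{for }0\le n\le j .
\end{equation*}
Let $t\ge1$ and $d=d(x,y)$. By Chebyshev's inequality, $\pi_{160t}$ gives mass at least $\frac12$ to $[80t,240t]$. Averaging over $j$ in this interval, we obtain for $n\le40t$
\begin{equation*}
q_n(x,y)\le He^{-cd/\sqrt t}q_{2n}(x,y)\le Ce^{-cd/\sqrt t}\Big(\frac t{n+1}\Big)^\kappa p(160t,x,y).
\end{equation*}
Since $\pi_t(n)(t/(n+1))^\kappa\le\kappa!\,\pi_t(n+\kappa)$, the sum of these terms in \eqref{series} satisfies the required bound. For $n>40t$ we have
\begin{equation*}
\pi_t(n)=160^{-n}e^{159t}\pi_{160t}(n)\le e^{-n}\pi_{160t}(n),
\end{equation*}
and $q_n(x,y)=0$ unless $n\ge d$. These terms therefore sum to at most $e^{-d}p(160t,x,y)$. This proves \eqref{weighted}.

After enlarging $H$, \eqref{weighted} and \eqref{poisson} give $P_\sigma\le HP_{A\sigma}$ for all $\sigma>0$. With $\sigma=t/(A-1)$ we get $P_t=P_{t-\sigma}P_\sigma\le HP_{2t}$.
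\end{proof}

\section{A family of Li-Yau inequalities}

A \emph{solution on} $(a,\infty)$ is a family of bounded functions $u(t)$, $t>a$, with $u(t+s)=P_su(t)$. Linear combinations, time shifts and averages over compact time intervals of solutions are solutions. A solution that is nonnegative at some time remains so. Under \eqref{H}, every solution $v$ satisfies
\begin{equation}\label{Hsol}
v(t-s)\le Hv(t)\qquad\text{whenever }v(t-2s)\ge0 .
\end{equation}
The next two lemmas use only \eqref{H} and $P_t1=1$.

\begin{lemma}\label{first}
Assume \eqref{H}. There exists $N=N(H)\ge1$ such that every nonnegative solution on $(0,\infty)$ satisfies $\partial_tu\ge-Nu/t$.
\end{lemma}

\begin{proof}
Since \eqref{H} is invariant under rescaling time, it suffices to consider $t=1$. For $\lambda>0$ and $t>\frac18$ put
\begin{equation*}
R_\lambda(t)=\int_0^{1/8}e^{-\lambda s}u(t-s)\,ds .
\end{equation*}
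For $j\ge0$ let $\lambda_j=(1+1/H)^j$, $\delta_j=\frac18(j+1)^{-2}$ and $\epsilon_j=2He^{-\lambda_j\delta_j}$. Define
\begin{equation*}
t_0=\tfrac12,\quad t_{j+1}=t_j+2\delta_j,\qquad a_0=0,\quad a_{j+1}=\frac{a_j+\lambda_{j+1}-\lambda_j}{1+\epsilon_j}.
\end{equation*}
Then $t_j<1$ and $0\le a_j\le\lambda_j$. Moreover, $\lambda_{j+1}-a_{j+1}\le\lambda_j-a_j+\epsilon_j\lambda_{j+1}$, so
\begin{equation*}
\lambda_j-a_j\le N:=1+\sum_{i\ge0}\epsilon_i\lambda_{i+1}<\infty .
\end{equation*}

We claim that $a_jR_{\lambda_j}\le u$ on $[t_j,\infty)$. This is trivial for $j=0$. Assume it for $j$, drop the index $j$, and write $\lambda'=\lambda_{j+1}$ and $t=t_{j+1}$. The solution $v=u-aR_\lambda$ is nonnegative from time $t-2\delta$ on. Since $H(\lambda'-\lambda)\le\lambda'$, \eqref{Hsol} gives
\begin{equation}\label{step}
v(t)\ge(\lambda'-\lambda)\int_0^\delta e^{-\lambda's}v(t-s)\,ds .
\end{equation}
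The identity $(\lambda'-\lambda)\int_0^\sigma e^{-\lambda's}e^{-\lambda(\sigma-s)}ds=e^{-\lambda\sigma}-e^{-\lambda'\sigma}$ and $u\ge0$ imply
\begin{equation*}
(\lambda'-\lambda)\int_0^\delta e^{-\lambda's}R_\lambda(t-s)\,ds\le\int_0^{1/4}(e^{-\lambda s}-e^{-\lambda's})u(t-s)\,ds .
\end{equation*}
Substituting this into \eqref{step} and rearranging yields
\begin{equation*}
\begin{aligned}
u(t)\ge(a+\lambda'-\lambda)R_{\lambda'}(t)&-(\lambda'-\lambda)\int_\delta^{1/8}e^{-\lambda's}u(t-s)\,ds\\
&-a\int_{1/8}^{1/4}e^{-\lambda s}u(t-s)\,ds .
\end{aligned}
\end{equation*}
By \eqref{Hsol}, each subtracted term is at most $He^{-\lambda\delta}u(t)$. Hence $a_{j+1}R_{\lambda'}\le u$ at time $t_{j+1}$, and therefore at all later times. This proves the claim.

In particular, $(\lambda_j-N)R_{\lambda_j}(1)\le u(1)$. At each point,
\begin{equation*}
\lambda R_\lambda(1)=u(1)-\lambda^{-1}\partial_tu(1)+o(\lambda^{-1})\qquad\text{as }\lambda\to\infty .
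\end{equation*}
Letting $j\to\infty$ gives $\partial_tu(1)+Nu(1)\ge0$.
\end{proof}

Applying the lemma to $P_tf$ and $1-P_tf$ shows that
\begin{equation}\label{analytic}
|\partial_tP_tf|\le N/t\qquad\text{for }0\le f\le1 .
\end{equation}
By dominated convergence, the time derivative of a solution is therefore a solution. For a positive solution $u$ on $(0,\infty)$ we define
\begin{equation*}
\Lambda:=\partial_t\log u+\frac{3N}t,\qquad\text{so that}\quad\Lambda\ge\frac{2N}t\quad\text{and}\quad|\partial_t\log u|\le\Lambda .
\end{equation*}

\begin{lemma}\label{second}
Assume \eqref{H} and put $\theta=37N^2$. For every positive solution on $(0,\infty)$, the function $t^\theta\Lambda(t,x)$ is nondecreasing in $t$. Consequently,
\begin{equation}\label{upper}
t\Lambda(t)u(t)\le Cu(2t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$ and write $\Lambda=\Lambda(t,x)$. Put $n=\lceil t\Lambda\rceil\ge2$, $\tau=t/(2n+2)$ and $b=N/\tau\le4N\Lambda$. Repeated use of Lemma \ref{first} shows that $(\partial_s+b)^ju\ge0$ on $[j\tau,\infty)$ for $j\ge1$. Hence the derivatives of $v(s)=e^{bs}u(s,x)$ of order at most $n+1$ are nonnegative on $[t/2,\infty)$. By Taylor's formula, $v$ is there a nonnegative mixture of the functions $(s-t/2)^j$ with $0\le j\le n$, and $(s-\sigma)_+^n$ with $\sigma\ge t/2$.

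For every $\xi\in\mathbb R$, each of these functions $g$ satisfies
\begin{equation}\label{linear}
g''(t)+\Big(\frac2t-2\xi\Big)g'(t)+\frac n{n-1}\xi^2g(t)\ge0,
\end{equation}
where we disregard the single value $\sigma=t$. This is trivial for $\sigma>t$. Otherwise put $z=g'(t)/g(t)\ge0$. Then $g''(t)/g(t)$ equals $z^2-2z/t$ for the first family and $\frac{n-1}nz^2$ for the second. In both cases the left side of \eqref{linear} is at least $\frac{n-1}n(z-\frac n{n-1}\xi)^2g(t)$.

Thus \eqref{linear} holds for $v$. Let $z=v'(t)/v(t)\in[0,5N\Lambda]$ and choose $\xi=\frac{n-1}nz$. We obtain
\begin{equation*}
\partial_t^2\log u(t,x)=\frac{v''(t)}{v(t)}-z^2\ge-\frac{z^2}n-\frac{2z}t\ge-35N^2\frac\Lambda t .
\end{equation*}
Since $3N/t^2\le2\Lambda/t$, it follows that $\partial_t\Lambda\ge-\theta\Lambda/t$. Finally,
\begin{equation*}
2^{-\theta}t\Lambda(t)\le\int_t^{2t}\Lambda(s)\,ds=\log\frac{u(2t)}{u(t)}+3N\log2,
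\end{equation*}
and $u(t)\le2^Nu(2t)$ by Lemma \ref{first}. This gives \eqref{upper}.
\end{proof}

The next statement is Theorem \ref{manifold} together with the main implication of Theorem \ref{main}.

\begin{theorem}\label{forward}
Conditions \eqref{VD} and \eqref{DUE} imply \eqref{mainineq} on a weighted graph and \eqref{mfdineq} on a complete manifold.
\end{theorem}

\begin{proof}
By Corollary \ref{cont}, Lemmas \ref{first} and \ref{second} apply to $u(t)=p(t,\cdot,y)$. Write $d=d(x,y)$. On a graph, \eqref{poisson} settles the case $d\ge t$, and Lemma \ref{first} settles the case $d<t<A$ after enlarging $N$. So on a graph we assume $d<t$ and $t\ge A$.

Put $\tau=t/A$ and $n=\max\{1,\lceil\epsilon d^2/\tau\rceil\}$, where $0<\epsilon\le1/(2A^2)$. On a graph this ensures $\tau/n\ge1$. Compose $n$ copies of \eqref{weighted} at time $\tau/n$. By the triangle inequality,
\begin{equation*}
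p(\tau,x,y)\le H^n\exp\big(-c_1d\sqrt{n/\tau}\big)\,p(t,x,y).
\end{equation*}
Choose $\epsilon$ so small that $2\epsilon\log H\le c_1\sqrt\epsilon$. Then Lemma \ref{second} gives
\begin{equation*}
\frac{cd^2}t-\log H\le\log\frac{p(t,x,y)}{p(\tau,x,y)}\le\int_\tau^t\Lambda(s,x)\,ds\le A^\theta t\Lambda(t,x).
\end{equation*}
Hence $\partial_t\log p(t,x,y)\ge cd^2/t^2-C/t$.
\end{proof}

We now bring in the spatial gradient. For the rest of the paper, the space is a weighted graph.

\begin{proposition}\label{grad}
Assume \eqref{H} and that, for some $L\ge1$,
\begin{equation}\label{G}\tag{G}
|\nabla^-P_tf|\le Lt^{-1/2}P_{2t}f\qquad\text{for all }0\le f\in\ell^\infty(V),\ t>0 .
\end{equation}
Then $\Gamma^\psi(u)\le C\Lambda$ for every admissible $\psi$ and every positive solution $u$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $(t,x)$ and let $\lambda=\Lambda(t,x)\ge2N/t$. The solution $v=\partial_tu+\lambda u$ is nonnegative from time $t/2$ on, and $v(t,x)\le2\lambda u(t,x)$. Moreover,
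\begin{equation*}
u(t)=e^{-\lambda t/4}u(3t/4)+\int_0^{t/4}e^{-\lambda s}v(t-s)\,ds .
\end{equation*}
Apply \eqref{G} to $u(3t/4)=P_{t/4}u(t/2)$ and to $v(t-s)=P_sv(t-2s)$. At $(t,x)$ this gives
\begin{equation*}
|\nabla^-u|\le2Lt^{-1/2}u+L\sqrt{\pi/\lambda}\,v\le5L\sqrt\lambda\,u .
\end{equation*}
For $y\sim x$ put $\rho_y=u(t,y)/u(t,x)$. Since $\sum_y\omega(x,y)(\rho_y-1)=\partial_t\log u\le\lambda$, we obtain
\begin{equation*}
(1-\rho_y)_+\le5L\sqrt\lambda,\qquad(\rho_y-1)_+\le C(\lambda+\sqrt\lambda).
\end{equation*}

It suffices to prove $\rho_y-1-\log\rho_y\le C\lambda$. If $\lambda\le(10L)^{-2}$, then $\rho_y\ge\frac12$, and the left side is at most $2(\rho_y-1)^2\le C\lambda$. Otherwise $(\rho_y-1)_+\le C\lambda$, and $\sigma=1/\lambda$ is at most $\min\{t/2,100L^2\}$. Lemma \ref{second} then gives $u(s,x)\ge\exp(-2^\theta)u(t,x)$ for $s\in[t-\sigma,t]$. Integrating
\begin{equation*}
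\partial_su(s,y)\ge\omega_{\min}u(s,x)-\tfrac12u(s,y)
\end{equation*}
over this interval yields $\rho_y\ge c/\lambda$. Hence $-\log\rho_y\le C\lambda$.
\end{proof}

\section{Volume doubling}

The converse implications rest on the displacement bound
\begin{equation}\label{disp}
\sum_y\mu(y)p(t,x,y)d(x,y)\le C\sqrt t .
\end{equation}
It provides the heat retention estimate used in \cite{BG,Horn,Zhang}, and the next lemma follows those papers.

\begin{lemma}\label{doubling}
Conditions \eqref{H}, \eqref{DUE} and \eqref{disp} imply \eqref{VD}.
\end{lemma}

\begin{proof}
By \eqref{disp}, there is $\epsilon\in(0,1)$ such that $P_{\epsilon r^2}\mathbf 1_{B(x,r)}(x)\ge\frac12$ for all $x$ and $r$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{DLE}
p(2\epsilon r^2,x,x)\ge\frac1{4V(x,r)} .
\end{equation}
By \eqref{DUE} and Lemma \ref{first},
\begin{equation*}
V(x,2r)\le\frac C{p(4r^2,x,x)}\le\frac C{p(2\epsilon r^2,x,x)}\le CV(x,r).\qedhere
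\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{forward}, assume \eqref{DUE} and \eqref{mainineq}. Then \eqref{H} holds with $H=2^N$. Write $d=d(x,y)$. Since $\sum_y\mu(y)\partial_tp(t,x,y)=0$, we have
\begin{equation*}
\sum_y\mu(y)p(t,x,y)\frac{d^2}{t+d}\le\frac Nc .
\end{equation*}
Let $m(t)$ be the left side of \eqref{disp}. By \eqref{series}, $m(t)\le t$. By the Cauchy-Schwarz inequality, $m(t)^2\le\frac Nc(t+m(t))\le\frac{2N}ct$. Thus \eqref{disp} holds, and Lemma \ref{doubling} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}, $(1)\Rightarrow(2)$]
Since $\Gamma^\psi\ge0$, condition \eqref{H} holds, so Lemmas \ref{first} and \ref{second} apply. For $u=P_tf$ we have $\Gamma^\psi(u)\le(\alpha+\beta)\Lambda$. By admissibility,
\begin{equation}\label{edge}
\log\frac{u(t,y)}{u(t,x)}\le C\sqrt{\Lambda(t,x)}\qquad\text{for }y\sim x .
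\end{equation}
We deduce that $|\nabla^-u|\le C\sqrt\Lambda\,u$. This is trivial where $\Lambda\ge1$. Where $\Lambda<1$, \eqref{edge} gives $(\rho_y-1)_+\le C\sqrt\Lambda$ in the notation of Proposition \ref{grad}. The bound for $(1-\rho_y)_+$ then follows from $\sum_y\omega(x,y)(\rho_y-1)\ge-\Lambda$. Since $\sqrt\Lambda\le\sqrt t\,\Lambda$, \eqref{upper} now gives \eqref{G}. Applying \eqref{G} to $f+\|f\|_\infty$ gives \eqref{Lip}.

For $y\sim x$ and $0<\delta\le s$, \eqref{edge} and Lemma \ref{second} imply
\begin{equation*}
\log u(s,y)\le\log u(s,x)+2^{-\theta}\delta\Lambda(s,x)+\frac C\delta\le\log u(s+\delta,x)+\frac{3N\delta}s+\frac C\delta .
\end{equation*}
Summing along a shortest path with $\delta=t/d(x,y)$, as in \cite{Bauer,Munch}, we get $u(t,y)\le Cu(2t,x)$ whenever $d(x,y)\le\sqrt t$. For $x=y$ this is \eqref{H}. Taking $u=p(\cdot,\cdot,y)$ and summing over $x\in B(y,\sqrt t)$ proves \eqref{DUE}.

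For \eqref{disp} we adapt the moment argument of Nash \cite{Nash}. Let $g=\min\{d(x,\cdot),R\}$ and $u=p(t,x,\cdot)$. Summation by parts and \eqref{G} give
\begin{equation*}
\partial_tP_tg(x)\le\sum_y\sum_{z\sim y}w_{yz}\,(u(y)-u(z))_+\le D_\mu\sum_y\mu(y)|\nabla^-u|(y)\le\frac C{\sqrt t}.
\end{equation*}
Integrating in $t$ and letting $R\to\infty$ gives \eqref{disp}. Lemma \ref{doubling} yields \eqref{VD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}, $(2)\Rightarrow(1)$]
Theorem \ref{main} and its proof give \eqref{mainineq}, \eqref{H} and \eqref{disp}. By Proposition \ref{grad}, it remains to prove \eqref{G}.

\textbf{Step 1.} We claim that for every function $g$ and every $r\ge1$,
\begin{equation}\label{local}
|\nabla g|(x)\le\frac Cr\max_{B(x,r+1)}\big(|g|+r^2|\Delta g|\big).
\end{equation}
For bounded $f$, the identity $f=P_{\rho^2}f-\int_0^{\rho^2}P_s\Delta f\,ds$ and \eqref{Lip} give
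\begin{equation}\label{interp}
\|\nabla f\|_\infty\le C\big(\rho^{-1}\|f\|_\infty+\rho\|\Delta f\|_\infty\big)\qquad\text{for all }\rho>0 .
\end{equation}
Normalize the maximum in \eqref{local} to be one. Let $S$ be the maximum of $(r-d(x,y))|\nabla g|(y)$ over $y\in B(x,r)$. Suppose it is attained at $y_0$, and put $\delta=r-d(x,y_0)$. It suffices to bound $S$. If $\delta\le16$, then $S\le32$, so assume $\delta>16$.

Let $\varphi=\min\{1,d(y_0,\cdot)/\delta\}$ and $F=P_{\epsilon\delta^2}\varphi$. By \eqref{disp}, we can fix $\epsilon$ so that $|F-\varphi|\le\frac1{16}$. Put $\eta=\chi(F)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equals one on $(-\infty,\frac18]$ and vanishes on $[\frac3{16},\infty)$. Then $\eta=1$ on $B(y_0,1)$ and $\eta=0$ outside $B(y_0,\delta/4)$. By \eqref{Lip}, \eqref{analytic} and Taylor's formula, $|\nabla\eta|\le C/\delta$ and $|\Delta\eta|\le C/\delta^2$.

On $B(y_0,\delta/2)$ we have $|\nabla g|\le2S/\delta$. The product rule therefore gives $\|\Delta(\eta g)\|_\infty\le C(1+S)/\delta^2$. Applying \eqref{interp} to $\eta g$, we obtain
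\begin{equation*}
S\le C\frac\delta\rho+C\frac\rho\delta(1+S).
\end{equation*}
Taking $\rho/\delta$ to be a small constant proves \eqref{local}.

\textbf{Step 2.} We claim that there is a constant $A'>2$ such that
\begin{equation}\label{space}
p(t,y,z)\le Cp(A't,x,z)\qquad\text{for }t\ge1,\ d(x,y)\le2\sqrt t,\ z\in V .
\end{equation}
Integrate \eqref{mainineq} from $t$ to $2t$, and use $p(2t,x,z)^2\le p(2t,x,x)p(2t,z,z)$ with \eqref{DUE} and \eqref{VD}. For $t\ge1$ and $d=d(x,z)$ this gives
\begin{equation}\label{UE}
p(t,x,z)\le\frac C{V(x,\sqrt t)}\exp\Big(-\frac{cd^2}{t+d}\Big).
\end{equation}
By \eqref{DLE} and \eqref{VD}, $p(t,x,x)\ge c/V(x,\sqrt t)$. Applying \eqref{Lip} to $p(t/2,x,\cdot)$ extends this lower bound to $p(t,x,z)$ for $d\le\epsilon\sqrt t$, with $\epsilon$ a small constant. The usual chaining along a shortest path, with $\lceil36d^2/(\epsilon^2t)\rceil$ equal time steps, then gives a constant $\epsilon'>0$ such that
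\begin{equation}\label{LE}
p(t,x,z)\ge\frac c{V(x,\sqrt t)}e^{-Cd^2/t}\qquad\text{for }d\le\epsilon't .
\end{equation}
If $d(y,z)\le t$, then \eqref{space} follows from \eqref{UE} and \eqref{LE} for large $A'$. If $d(y,z)>t$, then $p(2t,y,z)\ge e^{t/6}p(t,y,z)$ by \eqref{poisson}. Hence
\begin{equation*}
p(A't,x,z)\ge\mu(y)\,p((A'-2)t,x,y)\,p(2t,y,z)\ge ct^{-\nu/2}e^{t/6}p(t,y,z),
\end{equation*}
which proves \eqref{space}.

\textbf{Step 3.} Let $f\ge0$ and $\sigma\ge1$. By \eqref{local}, \eqref{upper} and \eqref{space},
\begin{equation*}
|\nabla^-P_\sigma f|(x)\le\frac C{\sqrt\sigma}\max_{B(x,2\sqrt\sigma)}P_{2\sigma}f\le\frac C{\sqrt\sigma}P_{2A'\sigma}f(x).
\end{equation*}
For $\sigma<1$ the resulting bound also holds, by $|\nabla^-P_\sigma f|\le P_\sigma f$ and Lemma \ref{first}. Taking $\sigma=t/(2A'-1)$ and replacing $f$ by $P_{t-\sigma}f$ gives \eqref{G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
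Property (1) implies \eqref{VD} and hence polynomial growth. The group is then virtually nilpotent by Gromov's theorem \cite{Gromov}. Conversely, a virtually nilpotent group satisfies $V(x,r)\asymp(1+r)^D$ for some $D$ by \cite{Bass}. Hebisch and Saloff-Coste \cite{HSC} proved that in this case, for $n\ge1$,
\begin{equation*}
q_n(x,y)+\sqrt n\,|\nabla q_n(\cdot,y)|(x)\le Cn^{-D/2}e^{-cd(x,y)^2/n}.
\end{equation*}
Summing over $y$ gives $\|\nabla Q^nf\|_\infty\le C(n+1)^{-1/2}\|f\|_\infty$. Now \eqref{series} yields \eqref{DUE} and \eqref{Lip}, and Theorem \ref{full} applies.
\end{proof}

We close with two examples, both with constant weights and counting measure.

\begin{example}[The Harnack inequality may fail]
Join two copies of $\mathbb Z^3$ by one edge. This graph has $V(x,r)\asymp(1+r)^3$ and satisfies the three-dimensional Sobolev inequality. So \eqref{VD} and \eqref{DUE} hold, and Theorem \ref{main} gives \eqref{mainineq}. The probability of eventually remaining in the first copy is a nonconstant bounded harmonic function. Hence the elliptic Harnack inequality, the Poincar\'e inequality and \eqref{Lip} all fail. By Theorem \ref{full}, so does \eqref{LYpsi}.
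\end{example}

\begin{example}[The on-diagonal bound is needed]
Join the cube $\Omega=\{1,\dots,R\}^3$ to $\mathbb Z^3$ by one edge. Then \eqref{VD} holds uniformly in $R$. Let $\mathcal E(f)=\langle-\Delta f,f\rangle$. The effective resistance from any vertex to infinity is uniformly bounded. Together with the Nash inequality on $\mathbb Z^3$, this gives
\begin{equation*}
\|f\|_2^2\le CR^3\mathcal E(f)+C\mathcal E(f)^{3/5}\|f\|_1^{4/5}.
\end{equation*}
Consequently, $I(t)=R^{-3}\|P_t\mathbf 1_\Omega\|_2^2$ satisfies $I\le-CR^3I'+CR^{-3/2}$, and so $I(aR^3)\le e^{-ca}+CR^{-3/2}$. On the other hand, $I(R^3)\ge c$ by Jensen's inequality, since $\mathcal E(\mathbf 1_\Omega)\le1$. If $t^NP_t\mathbf 1_\Omega$ were nondecreasing with $N$ independent of $R$, letting $R\to\infty$ would give $ca^{-2N}\le e^{-ca}$ for all $a\ge1$. This is impossible. Thus the doubling constant alone does not control $N$.
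\end{example}

\end{document}
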